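\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\ox{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Tensor products on ruled surfaces]{Tensor Products of General Bundles on Irrational Ruled Surfaces}
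\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschowitz showed that on a curve the tensor product of two general vector bundles has at most one nonzero cohomology group. On a surface this can fail, and one asks what the cohomology is. Coskun, Huizenga and Kopper answered the question on $\P^2$ when one of the two Chern characters is sufficiently divisible. We answer it on a very general deformation of $C\times\P^1$, for $C$ of any positive genus. The answer is a maximum of at most four explicit numbers. It holds in all ranks and needs no divisibility hypothesis. On $C\times \P^1$ itself it is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes the cohomology of $V\ox W$ for two general sheaves $V,W$ on a ruled surface $\pi\colon X\to C$ of genus $g\geq 1$. The question is a higher rank form of polynomial interpolation. It is stated for $\P^2$ in \cite[Problem 1.1]{CHK}, where it is also proposed for other surfaces.

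\begin{problem}[Coskun, Huizenga and Kopper]\label{prob}
Let $V,W$ be general semistable sheaves with given Chern characters $v,w$. Compute the cohomology of $V\ox W$.
\end{problem}

We consider the \emph{even} ruled surfaces $X=\P(\cE)$ with $\deg \cE=0$. These are the deformations of $C\times\P^1$. Call a class $v$ \emph{admissible} if it has positive rank and satisfies the Bogomolov inequality $\Delta(v)\geq0$. Let $\cP(v)$ be the stack of torsion free sheaves of class $v$ that are balanced on the general fiber $f$. It is irreducible. If $H$ is a polarization with $H\cdot(K_X+f)<0$ and $H$-semistable sheaves of class $v$ exist, then they form a dense open subset of Walter's stack of prioritary sheaves, as does $\cP(v)$ \cite{Wal}. So for such $H$ a general semistable sheaf is a general member of $\cP(v)$.

Let $n$ be the largest degree of a summand of $V|_f$. Write $v_1$ for the class of the subsheaf $\pi^*\pi_*(V(-n))(n)$ of a general $V$; it is given by formula \eqref{eq:v12} below. Define $n'$ and $w_1$ in the same way for $w$.

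\begin{mainthm}
Let $X$ be a very general even ruled surface of genus $g\geq1$. Let $v,w$ be integral admissible classes and let $V\in\cP(v)$, $W\in\cP(w)$ be general. Then
\[
h^0(V\ox W)=\begin{cases}
\max\{0,\ \chi(v\ox w),\ \chi(v_1\ox w),\ \chi(v\ox w_1)\} & \text{if } n+n'\geq1,\\
\max\{0,\ \chi(v_1\ox w_1)\} & \text{if } n+n'=0,\\
0& \text{if } n+n'<0.
\end{cases}
\]
\end{mainthm}

The same formula computes $h^2(V\ox W)=h^0(V^*\ox W^*\ox\omega_X)$, and then Riemann--Roch gives $h^1$. Thus problem \ref{prob} is solved on these surfaces for every pair of classes. Some generality assumption on $X$ is necessary (example \ref{ex:product}). We do not treat odd ruled surfaces.

\subsection{Brill--Noether theory on surfaces}
The model result is Hirschowitz's theorem: the tensor product of two general vector bundles on a curve has at most one nonzero cohomology group \cite{Hir88}, \cite[Theorem 1.2]{RT}. In genus one it follows from Atiyah's classification \cite{Ati}.

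On a surface even the case $W=\cO$, called the weak Brill--Noether problem, is delicate. It was solved on $\P^2$ by G\"ottsche and Hirschowitz \cite{GH} and on Hirzebruch surfaces by Coskun and Huizenga \cite{CH}. On $\P^1\times\P^1$, Solis constructed bundles with prescribed Hilbert polynomial all of whose twists have at most one nonzero cohomology group \cite{Sol1,Sol2}. The survey \cite{CHN} covers other rational and $K$-trivial surfaces. For irrational ruled surfaces there is work on Brill--Noether loci \cite{CM}, but we know of no solution of the weak Brill--Noether problem in the literature. One is contained in corollary \ref{c:consequences}.

For two arbitrary classes the closest earlier result is \cite[Theorem 1.2]{CHK}. It solves problem \ref{prob} on $\P^2$ when $w$ is sufficiently divisible in terms of $v$. Divisibility enters because the bundles are assembled from simpler ones with rational coefficients. Removing it is a saturation problem, like those solved for quivers by Schofield \cite{Sch} and Derksen and Weyman \cite{DW}. Those arguments use the vanishing of $\Ext^2$, which is not available on a surface. Example \ref{ex:product} shows that saturation can indeed fail on a ruled surface.

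\subsection{Strategy}
The lower bound for $h^0$ is elementary. The upper bound has three steps.
\begin{itemize}
\item[(1)] In genus one we obtain the required vanishing for large multiples of $v,w$. We use direct sums and elementary modifications along a section, in the manner of \cite{CHK} and of the Horace method \cite{Hir85}.
\item[(2)] We remove the multiple. By Serre duality a functional on $H^1(V\ox W)$ is an extension
\[
0\to W^*\ox\omega_X\to G\to V\to0 .
\]
If $H^1(V\ox W\ox\omega_X^{-1})=0$, these extensions fill an open subset of the stack of sheaves. The Harder--Narasimhan filtration of a general $G$ then shows that the stack is smooth at $G^{\oplus m}$. This forces the cohomology for $(mv,mw)$ to be exactly $m^2$ times that for $(v,w)$. We apply this by descending induction on anticanonical twists.
\item[(3)] We reach higher genus by attaching elliptic tails that carry no cohomology. Step (2) cannot be run there directly, since $-K_X$ is no longer effective.
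\end{itemize}

The fact that such a family of extensions is complete appears on $\P^1$ in \cite[Proposition 2.3]{Sol1} and on surfaces in \cite[Lemma 2.1]{GL}. The deformation theory of filtered sheaves is that of Dr\'ezet and Le Potier \cite{DLP}. Tangent space arguments at a general point also underlie \cite{Sch} and Belkale's proof of saturation \cite{Bel}. The new ingredient is the passage from $G$ to $G^{\oplus m}$.

Section \ref{s:stacks} describes the general sheaf and proves the lower bound. Section \ref{s:ext} contains the extension argument. Section \ref{s:elliptic} treats genus one and section \ref{s:degen} the general case.

\subsection{Notation}
We work over $\C$. Pairs $(C,\cE)$, with $C$ of genus $g$ and $\cE$ of rank two and degree zero, form an irreducible stack $\cR_g$. \emph{Very general} refers to this stack. On $X=\P(\cE)$ let $\xi=c_1(\cO(1))$. Then $\xi^2=f^2=0$, $\xi f=1$ and $K_X\equiv-2\xi+(2g-2)f$. We write $\Coh(X)$ for the stack of coherent sheaves.

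A \emph{class} is an element of $K_{\rm num}(X)\ox\Q$. It is \emph{integral} if it lies in $K_{\rm num}(X)$. A class $v$ of rank $r>0$ is determined by its invariants $(r,\alpha,\beta,\Delta)$, where
\[
c_1(v)/r=\alpha\xi+\beta f,\qquad \Delta=\alpha\beta-\ch_2(v)/r .
\]
We call $\alpha$ the \emph{fiber slope}, and set $n=\lceil\alpha\rceil$ and $\rho=\alpha-n+1\in(0,1]$. Let $[s,d](k)$ be the class of $\pi^*F(k)$, where $F$ has rank $s$ and degree $d$. Then $v=v_1+v_2$ with
\begin{equation}\label{eq:v12}
v_1=[\rho r,\ r(\rho\beta-\Delta)](n),\qquad v_2=[(1-\rho)r,\ r((1-\rho)\beta+\Delta)](n-1).
\end{equation}
If $v$ is integral then so are $v_1,v_2$, by the projective bundle formula.

The invariants of $w$ carry primes. For the pair $(v,w)$ we put
\[
N=n+n',\qquad x=\alpha+\alpha'+1=N+\rho+\rho'-1,\qquad y=\beta+\beta'+1-g .
\]
Riemann--Roch gives
\begin{equation}\label{eq:RR}
\begin{aligned}
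\chi(v\ox w)&=rr'\big(xy-\Delta-\Delta'\big),\\
\chi(v_1\ox w)&=rr'\big((x+1-\rho)(\rho y-\Delta)-\rho\Delta'\big),\\
\chi(v_2\ox w)&=rr'\big((x-\rho)((1-\rho)y+\Delta)-(1-\rho)\Delta'\big),
\end{aligned}
\end{equation}
and symmetric formulas for $w_1,w_2$. The genus enters only through $y$. Finally set
\[
e(v,w)=\max\{0,\ \chi(v\ox w),\ \chi(v_1\ox w),\ \chi(v\ox w_1)\}.
\]

\section{Stacks and General Sheaves}\label{s:stacks}

In this section $X$ is any even ruled surface of genus $g\geq1$. A sheaf $V\in\cP(v)$ restricts to $\cO(n)^{\rho r}\oplus\cO(n-1)^{(1-\rho)r}$ on a general fiber. Since $K_X\cdot f=-2$, Serre duality gives $\Ext^2(V,V)=\Ext^2(V,V(-f))=0$. So $V$ is prioritary. Walter proved that the prioritary sheaves of a given numerical class of rank $r\geq2$ form a smooth irreducible stack \cite[Proposition 2]{Wal}. Hence its open substack $\cP(v)$ is smooth and irreducible. In rank one the same holds because the sheaves are twisted ideal sheaves $L\ox I_Z$.

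The following description goes back to \cite{Wal}. On $\P^1\times\P^1$ with $\rho<1$ these sheaves are the constant bundles of \cite[\S4]{Sol1}.

\begin{prop}\label{p:structure}
Let $v$ be integral and admissible. Then $\cP(v)$ is nonempty, and a general $V\in\cP(v)$ has the following properties.
\begin{itemize}
\item[(a)] There is an exact sequence $0\to V_1\to V\to V_2\to0$ with $V_1=\pi^*F_1(n)$ and $V_2=\pi^*F_2(n-1)$. Here $(F_1,F_2)$ is a general pair of sheaves on $C$ with the ranks and degrees in \eqref{eq:v12}. If $\rho=1$ then $F_2$ is the structure sheaf of $r\Delta$ general points.
\item[(b)] If $r\geq2$ then $V$ is locally free.
\end{itemize}
\end{prop}

\begin{proof}
We have $\Ext^2(V_2,V_1)=\Ext^2_C(F_2,F_1\ox\cE)=0$. So the stack of extensions as in (a) is smooth and surjective over the stack of pairs $(F_1,F_2)$, with irreducible fibers. Since $\Ext^1(V_1,V_2)=0$, the subsheaf $V_1$ extends to every small deformation of $V$. Small deformations of $V_i$ come from $C$, because $\pi^*(-)(k)$ is fully faithful on derived categories. Thus the middle terms fill an open subset of $\Coh(X)$. It remains to see that a general extension lies in $\cP(v)$ and satisfies (b).

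If $\rho<1$ then $V$ is locally free, and the extension splits on every fiber. If $\rho=1$, the extension is given by an element of $F_1|_p\ox H^0(\cO_{\P^1}(1))$ for each point $p$ in the support of $F_2$. The middle term is torsion free when these sections are nonzero, and it is locally free where they do not vanish. For $r\geq2$ general sections vanish nowhere.
\end{proof}

For integral admissible $v,w$ let $h^i(v,w)$ be the value of $h^i(V\ox W)$ for a general pair. General $V$ and $W$ have no common singular point, so $V\ox W$ is torsion free and agrees with the derived tensor product. By semicontinuity, $h^i(v,w)\leq h^i(V\ox W)$ for every pair in $\cP(v)\times\cP(w)$ without a common singular point.

\begin{lemma}\label{l:easy}
Let $v,w$ be integral and admissible.
\begin{itemize}
\item[(a)] If $N<0$ then $h^0(v,w)=0$.
\item[(b)] If $N=0$ then $h^0(v,w)=\max\{0,\chi(v_1\ox w_1)\}$.
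\item[(c)] If $N\geq1$ then $h^2(v,w)=0$ and $h^0(v,w)\geq e(v,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
On a general fiber the summands of $V\ox W$ have degrees between $N-2$ and $N$. This gives (a).

In (b), $V\ox W$ is filtered with quotients $V_i\ox W_j$. All of them except $V_1\ox W_1=\pi^*(F_1\ox F_1')$ have the form $\pi^*F(k)$ with $k<0$. So $H^0(V\ox W)=H^0(C,F_1\ox F'_1)$, and Hirschowitz's theorem applies.

In (c), the sheaves $V\ox W$, $V_1\ox W$ and $V\ox W_1$ have no $H^1$ on a general fiber. Their $R^1\pi_*$ is therefore torsion and their $H^2$ vanishes, so each satisfies $h^0\geq\chi$. The last two are subsheaves of the first.
\end{proof}

\begin{example}\label{ex:special}
Let $V$ be an extension of $\pi^*F_2$ by $\pi^*F_1(1)$, where $F_1,F_2$ are general line bundles of degree $g+1$. Let $W$ be the ideal sheaf of three general points. Then $\chi(v_1\ox w)=1$ and $\chi(v_2\ox w)=-1$. So $\chi(V\ox W)=0$ although $V\ox W$ has a section. The term $\chi(v_1\ox w)$ in the theorem cannot be dropped.
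\end{example}

\section{Extensions and Multiples}\label{s:ext}

Here we compare the pair $(v,w)$ with its multiples. We keep $X$ arbitrary, and fix an ample divisor $H$ with $K_X\cdot H<0$. Any ample divisor close enough to the ray of $f$ will do.

\begin{prop}\label{p:multiples}
Let $v,w$ be integral admissible classes. Suppose that for a general pair $(V,W)$ the sheaf $W$ is locally free and
\[
H^2(V\ox W)=0,\qquad H^1(V\ox W\ox\omega_X^{-1})=0 .
\]
Then $h^i(mv,mw)=m^2h^i(v,w)$ for all $i$ and all $m\geq1$.
\end{prop}

The proof rests on the following lemma. Its point is that $\Ext^2(G,G)$ is allowed to be nonzero.

\begin{lemma}\label{l:smooth}
Let $Z$ be a smooth variety and let $Z\to\Coh(X)$ be a smooth morphism given by a family of torsion free sheaves. Let $G$ be a general member of the family. Then $\Coh(X)$ is smooth at $G^{\oplus m}$ for every $m\geq1$.
\end{lemma}

\begin{proof}
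Let $0=G_0\subset G_1\subset\dots\subset G_\ell=G$ be the Harder--Narasimhan filtration for Gieseker $H$-stability, with quotients $Q_i$. Give $G^{\oplus m}$ the filtration by the $G_i^{\oplus m}$.

For $i\leq j$ the sheaves $Q_i,Q_j$ are slope semistable and $\mu(Q_i)\geq\mu(Q_j)>\mu(Q_j\ox\omega_X)$. Therefore
\[
\Ext^2(Q_j,Q_i)=\Hom(Q_i,Q_j\ox\omega_X)^*=0 .
\]
So $\Coh(X)$ is smooth at each $Q_j^{\oplus m}$. Also $\Ext^2(Q_j,G_{j-1})=0$, so an extension of $Q_j^{\oplus m}$ by $G_{j-1}^{\oplus m}$ lifts along any infinitesimal deformation of these two sheaves. By induction on $j$, the stack of filtered sheaves is smooth at $G^{\oplus m}$.

The first order deformations of $G$ to which the filtration lifts form the kernel of a natural linear map
\[
\omega_+\colon\Ext^1(G,G)\to\Ext^1_+(G,G).
\]
Here $\Ext_+$ is the cohomology of the quotient of $R\Hom(G,G)$ by its filtration preserving part; see \cite[\S1.5]{DLP} or \cite[Appendix 2.A]{HL}. Over a dense open subset of $Z$ there is a relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL}. The Kodaira--Spencer map of the family is surjective, since $Z\to\Coh(X)$ is smooth. Hence $\omega_+=0$ for general $G$. The corresponding map for $G^{\oplus m}$ is a direct sum of $m^2$ copies of $\omega_+$, so it vanishes too.

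Now take a smooth chart $M\to\Coh(X)$ through $G^{\oplus m}$, and let $\Phi\to M$ be the relative flag scheme. We have shown that $\Phi$ is smooth at our filtration and that $\Phi\to M$ is surjective on tangent spaces there. Choose a smooth subscheme $\Phi'\subset\Phi$ through this point whose tangent space maps isomorphically onto that of $M$. The complete local ring of $M$ then surjects onto that of $\Phi'$. The latter is regular, of dimension equal to the embedding dimension of $M$. So the surjection is an isomorphism and $M$ is smooth at the point.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:multiples}]
Put $A=W^*\ox\omega_X$ and $B=V$. By Serre duality and the hypotheses,
\[
\Ext^i(B,A)=H^{2-i}(V\ox W)^*,\qquad \Hom(B,A)=0,\qquad \Ext^1(A,B)=0 .
\]
The direct sums $(V^{\oplus m},W^{\oplus m})$ show that the hypotheses hold on a nonempty open subset of $\cP(mv)\times\cP(mw)$. Let $M$ be a connected smooth chart of this open subset, with associated families $A_t,B_t$, and let $t_0\in M$. After shrinking $M$, the complex $R\Hom(B_t,A_t)$ is computed, compatibly with base change, by a matrix of functions
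\[
d(t)\colon E^1\to E^2,\qquad E^i=\Ext^i(B_{t_0},A_{t_0}),\qquad d(t_0)=0 .
\]
The closed subscheme
\[
Z=\{(t,\psi): d(t)\psi=0\}\subset M\times E^1
\]
represents the functor of extensions $0\to A_t\to G\to B_t\to0$.

We claim that the map $Z\to\Coh(X)$ given by the middle term is smooth. First, $Z$ is smooth over the stack of short exact sequences, because $M\to\Coh(X)\times\Coh(X)$ is smooth. Second, that stack is the relative Quot scheme over $\Coh(X)$, which is smooth over its base wherever $\Ext^1(A_t,B_t)=0$ \cite[Proposition 2.2.7]{HL}. This proves the claim.

Take first $m=1$ and $t_0$ general. The cohomology is constant near $t_0$, so $d\equiv0$ and $Z=M\times E^1$. Let $\psi\in\Ext^1(B,A)$ be the extension given by a general point of $Z$, with middle term $G$. By lemma \ref{l:smooth}, $\Coh(X)$ is smooth at $G^{\oplus m}$ for all $m$.

Because $d\equiv0$, every class in $\Ext^1(B,A)$ lifts along every first order deformation $(a,b)$ of $(A,B)$. The obstruction to lifting a class $\psi'$ is $a\circ\psi'\pm\psi'\circ b$. Hence both Yoneda products
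\begin{equation}\label{eq:yoneda}
\Ext^1(A,A)\ox\Ext^1(B,A)\to\Ext^2(B,A),\qquad \Ext^1(B,A)\ox\Ext^1(B,B)\to\Ext^2(B,A)
\end{equation}
vanish identically.

Now let $m$ be arbitrary, and take $t_0$ to be the point $(V^{\oplus m},W^{\oplus m})$. The products \eqref{eq:yoneda} for $A^{\oplus m},B^{\oplus m}$ are computed entry by entry, so they vanish. Thus all first derivatives of $d$ vanish at $t_0$. It follows that the tangent space of $Z$ at $z=(t_0,\psi^{\oplus m})$ is the whole tangent space of $M\times E^1$. On the other hand $Z$ is smooth at $z$, since it is smooth over $\Coh(X)$ and $\Coh(X)$ is smooth at $G^{\oplus m}$. So $Z$ contains a neighborhood of $z$. As $M\times E^1$ is irreducible, $d\equiv0$. The cohomology is therefore constant on $M$, equal to that of $V^{\oplus m}\ox W^{\oplus m}$. The image of $M$ in $\cP(mv)\times\cP(mw)$ is dense, so we are done.
\end{proof}

\section{Elliptic Ruled Surfaces}\label{s:elliptic}

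In this section $g=1$ and $X=\P(\cO\oplus\eta)$ with $\eta\in\Pic^0(C)$. Thus $y=\beta+\beta'$. The two summands give disjoint sections $S,S'\equiv\xi$, and $D=S+S'$ is an anticanonical divisor. We assume nothing about $\eta$ until \S\ref{ss:remove}.

We use the following standard facts about bundles on an elliptic curve. A general bundle is semistable. Tensor products and \'etale pullbacks of semistable bundles are semistable. A semistable bundle has no $H^0$ if its slope is negative, has no $H^1$ if its slope is positive, and is globally generated if its slope exceeds $1$. In slope zero it becomes acyclic after a twist by a general element of $\Pic^0$.

\begin{lemma}\label{l:restrict}
Let $v,w$ be integral and admissible.
\begin{itemize}
\item[(a)] For general $V\in\cP(v)$ the restriction $V|_S$ is a general bundle of slope $\beta$. The same holds for $S'$.
\item[(b)] If $y\leq0$ then $h^0(v,w)=0$.
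\end{itemize}
\end{lemma}

\begin{proof}
A general $V$ is locally free near $S$. For (a) it suffices to show that $\Ext^2(V,V(-S))=0$. Indeed, $\Ext^1(V,V)\to H^1(S,\End V|_S)$ is then surjective, so restriction to $S$ is a smooth morphism near $V$.

This group is dual to $\Hom(V,V(-S'))$. For $(i,j)\neq(2,1)$ we have $\Hom(V_i,V_j(-S'))=0$, because the twist along the fibers is negative. The remaining group is $\Hom(F_2,F_1\ox\lambda)$ for a fixed $\lambda\in\Pic^0(C)$. It vanishes if $F_2$ is torsion. Otherwise $\mu(F_2)-\mu(F_1)=\Delta/(\rho(1-\rho))\geq0$, and it vanishes because $F_1,F_2$ are general.

For (b) we may assume $N\geq0$. The bundles $(V\ox W)(-kS)|_S$ are semistable of slope $y\leq0$. After a general twist of $V$ by $\Pic^0(C)$, they have no sections for $0\leq k\leq N$. So every section of $V\ox W$ is a section of $(V\ox W)(-(N+1)S)$, which is negative on the general fiber.
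\end{proof}

\subsection{Large Multiples}
Let $v,w$ be admissible classes, not necessarily integral. We say that $H^i$ \emph{vanishes stably} for $(v,w)$ if $h^i(mv,mw)=0$ for some $m\geq 1$ with $mv,mw$ integral. Taking direct sums, we then get $h^i(av,bw)=0$ for all sufficiently divisible $a,b$. So the condition depends only on the rays of $v$ and $w$. The pair is \emph{stably acyclic} if $H^i$ vanishes stably for all $i$.

\begin{lemma}\label{l:moves}
Let all the classes below be admissible.
\begin{itemize}
\item[(a)] Suppose that $u,u'$ have fiber slopes in a common interval $[k-1,k]$ with $k\in\Z$, and that $v$ is a nonnegative combination of them. If $H^i$ vanishes stably for $(u,w)$ and $(u',w)$, then it does for $(v,w)$.
\item[(b)] Let $t\in\Q_{\geq0}$. If $H^0$ vanishes stably for $(v,w)$, then it does for $(v(-tf),w)$. If $H^1$ vanishes stably for $(v,w)$, and the tensor product has no $H^1$ on a general fiber, then $H^1$ vanishes stably for $(v(tf),w)$.
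\item[(c)] Suppose $y\geq0$, and let $v^+$ have invariants $(r,\alpha+1,\beta,\Delta+y)$. If $(v,w)$ is stably acyclic, then so is $(v^+,w)$.
\end{itemize}
The same statements hold with the two factors exchanged.
\end{lemma}

\begin{proof}
For (a) pass to multiples and take a direct sum. It is balanced on the general fiber, so semicontinuity applies.

For integral $t$, part (b) follows by restricting to general fibers. In general choose an integer $j>t$. Since $f^2=0$, we have $v(\pm tf)=(1-t/j)v+(t/j)v(\pm jf)$, and (a) applies.

For (c), pass to multiples so that $ry\in\Z$, general $V,W$ are locally free, and $V\ox W$ is acyclic. On $S$, the stack of inclusions $T\subset T'$ of bundles of rank $r$, with $\deg T'=r\beta$ and colength $ry$, is irreducible. It surjects onto the stack of bundles on either side. So by lemma \ref{l:restrict}(a) there is a semistable subsheaf $T\subset V(S)|_S$ of colength $ry$. Let $V^+\subset V(S)$ be its preimage. Then $V^+\in\cP(v^+)$, and there is an exact sequence
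\[
0\to V\to V^+\to T\to0 .
\]
The bundle $T\ox W|_S$ is semistable of slope $(\beta-y)+\beta'=0$. After twisting the sequence by a general element of $\Pic^0(C)$, both $T\ox W|_S$ and $V\ox W$ are acyclic. Hence so is $V^+\ox W$.
\end{proof}

Fix an admissible class $w$. For an integer $k\geq-n'$ put
\[
x_k=k+\alpha'+1>0,\qquad y_k=\Delta'/x_k .
\]
The numbers $y_k$ are nonincreasing in $k$, and the first is $y_{-n'}=\Delta'/\rho'$. For rational $z\geq y_k$ let $u(k,z)$ be the admissible class with invariants
\[
\big(1,\ k,\ z-\beta',\ x_k(z-y_k)\big).
\]
The discriminant is chosen so that $\chi(u(k,z)\ox w)=0$. We will repeatedly use that a class $u$ is determined by its rank, its first Chern class and $\chi(u\ox w)$. For instance, $u(k,z)$ depends affine linearly on $z$.

\begin{lemma}\label{l:blocks}
Let $k\geq -n'$.
\begin{itemize}
\item[(a)] The pair $(u(k,z),w)$ is stably acyclic for $y_k\leq z\leq\Delta'/\rho'$.
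\item[(b)] If $u=[s,d](k)$ with $s>0$ and $\chi(u\ox w)\geq0$, then $H^1$ vanishes stably for $(u,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $u=u(k,y_k)$. It has discriminant zero, so a multiple of it is the class of a bundle $\pi^*F(k)$. For $l\geq-k-1$ let $w^{(l)}$ have invariants $(1,l,\beta',(k+l+1)y_k)$. A multiple of $w^{(-k-1)}$ is the class of a bundle $\pi^*F'(-k-1)$, and $\pi^*(F\ox F')(-1)$ is acyclic. By lemma \ref{l:moves}(c), every pair $(u,w^{(l)})$ is stably acyclic. Now
\[
w/r'=\rho'w^{(n')}+(1-\rho')w^{(n'-1)},
\]
since both sides have the same rank and first Chern class and are orthogonal to $u$. By lemma \ref{l:moves}(a), the pair $(u,w)$ is stably acyclic. This proves (a) for $z=y_k$.

In particular (a) holds for $u(-n',\Delta'/\rho')$. Since $u(k,z)^+=u(k+1,z)$, lemma \ref{l:moves}(c) gives (a) for $z=\Delta'/\rho'$ and all $k$. The intermediate values of $z$ follow from lemma \ref{l:moves}(a).

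In (b) we have $u/s=u(k,y_k)(tf)$ with $t\geq0$. The tensor product has fiber degrees at least $k+n'-1\geq-1$. So lemma \ref{l:moves}(b) applies.
\end{proof}

The main case of the theorem is that of pairs satisfying
\begin{equation}\label{eq:star}
N\geq1,\qquad \chi(v_2\ox w)\geq0,\qquad \chi(v\ox w_2)\geq0 .
\end{equation}
When $N\geq1$ we have $x\geq\rho+\rho'$. So by \eqref{eq:RR} the inequality $\chi(v_2\ox w)\geq0$ is automatic if $\rho=1$, and likewise for $w$.

\begin{prop}\label{p:stable}
Let $v,w$ be admissible and satisfy \eqref{eq:star}. If $\chi(v\ox w)\leq0$ then $H^0$ vanishes stably. If $\chi(v\ox w)\geq0$ then $H^1$ vanishes stably.
\end{prop}

\begin{proof}
Suppose first that $\chi(v\ox w)=0$. Then
\[
y=\frac{\Delta+\Delta'}{x}\leq\frac{\Delta+\Delta'}{\rho+\rho'}\leq\max\Big\{\frac{\Delta}{\rho},\frac{\Delta'}{\rho'}\Big\}.
\]
By symmetry we may assume $y\leq\Delta'/\rho'$. Put $c=\chi(v_2\ox w)/rr'\geq0$, so that $\chi(v_1\ox w)/rr'=-c$. We have $n-1\geq-n'$, $x_n=x+1-\rho$ and $x_{n-1}=x-\rho$. Thus \eqref{eq:RR} reads
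\[
\rho y-\Delta=\rho y_n-\frac{c}{x_n},\qquad (1-\rho)y+\Delta=(1-\rho)y_{n-1}+\frac{c}{x_{n-1}} .
\]
Adding these gives $y\geq\rho y_n+(1-\rho)y_{n-1}$. So $y=\rho z+(1-\rho)z'$ for some rational numbers $z\in[y_n,\Delta'/\rho']$ and $z'\in[y_{n-1},\Delta'/\rho']$. Then
\[
v/r=\rho\,u(n,z)+(1-\rho)\,u(n-1,z'),
\]
because both sides have the same rank and first Chern class and are orthogonal to $w$. By lemmas \ref{l:blocks}(a) and \ref{l:moves}(a), the pair $(v,w)$ is stably acyclic.

In general choose $t\in\Q$ so that $\bar v=v(tf)$ satisfies $\chi(\bar v\ox w)=0$. This twist adds $t$ to $y$ and fixes $x,\rho,\Delta$. All the Euler characteristics in \eqref{eq:RR}, and their symmetric versions, are nondecreasing in $y$.

If $\chi(v\ox w)\leq0$ then $t\geq0$. So $(\bar v,w)$ satisfies \eqref{eq:star}, and we conclude by the first case and lemma \ref{l:moves}(b).

If $\chi(v\ox w)\geq0$ then $t\leq0$. When $(\bar v,w)$ satisfies \eqref{eq:star} we conclude in the same way. Otherwise, by symmetry, we may assume $\chi(\bar v_2\ox w)<0$. Then $\rho<1$ and
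\[
\chi(v_1\ox w)\geq\chi(\bar v_1\ox w)>0 .
\]
Also $\chi(v_2\ox w)\geq0$ by hypothesis. By lemma \ref{l:blocks}(b), $H^1$ vanishes stably for $(v_1,w)$ and $(v_2,w)$. Hence it does for $(v,w)$, by lemma \ref{l:moves}(a).
\end{proof}

\subsection{Removing the Multiple}\label{ss:remove}
From now on $\eta$ is not torsion. The divisor $D$ is nef but not ample. The next lemma replaces Serre vanishing, and it is the only place where we use the assumption on $\eta$.

\begin{lemma}\label{l:serre}
Let $F$ be a coherent sheaf that is locally free near $D$. Suppose that $F|_S$ and $F|_{S'}$ are semistable of positive slope. Then $H^1(F(jD))=0$ for $j\gg0$.
\end{lemma}

\begin{proof}
Every curve $Y\subset X$ meets $D$. Otherwise the normalization of $Y$ is a finite cover of $C$ that trivializes $\eta$, and taking norms shows that $\eta$ is torsion.

Pulling back along an isogeny of $C$ preserves the hypotheses, and $F$ is a direct summand of the pushforward of its pullback. So we may assume that both slopes exceed $2$. Let $L$ be the pullback of a line bundle of degree one on $C$, and put $F_j=F\ox L^{-1}(jD)$.

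The bundle $F_j|_D$ is globally generated and has no $H^1$. So the maps $H^1(F_{j-1})\to H^1(F_j)$ are surjective, and hence bijective for $j\gg0$. For such $j$ the restriction $H^0(F_j)\to H^0(F_j|_D)$ is surjective. We obtain a map
\[
\varphi\colon L(-j_1D)^{\oplus a}\to F
\]
that is surjective along $D$. Its cokernel has finite support, since every curve meets $D$.

For $j\geq j_1$ we have $H^1(L((j-j_1)D))=0$, because the direct image of this bundle is a sum of line bundles of degree one. For $j\gg0$ we have $H^2((\ker\varphi)(jD))=0$, because $D$ is $\pi$-ample. So $H^1((\operatorname{im}\varphi)(jD))=0$ for $j\gg0$. The cokernel of $\varphi$ has no $H^1$, and the lemma follows.
\end{proof}

\begin{prop}\label{p:genusone}
Let $v,w$ be integral and admissible with $N\geq1$. Then $h^0(v,w)=e(v,w)$.
\end{prop}

\begin{proof}
By lemma \ref{l:easy}(c) we only need the upper bound.

\emph{Step 1: if \eqref{eq:star} holds then $h^0(v,w)=\max\{0,\chi(v\ox w)\}$.} By lemma \ref{l:restrict}(b) we may assume $y>0$. We may also assume that a general $W$ is locally free. If one rank is at least two, this is a matter of ordering the factors. If both ranks are one, we move the points of $W$ to $V$. This changes neither $V\ox W$ nor the validity of \eqref{eq:star}.

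Put $w^j=w(jD)$ for $j\geq0$. The twist adds $2j$ to $x$ and $N$, and fixes $y,\rho',\Delta'$. By \eqref{eq:RR} every pair $(v,w^j)$ satisfies \eqref{eq:star}, and $\chi(v\ox w^j)$ increases to infinity. Let $j_0\geq0$ be the least index with $\chi(v\ox w^{j_0})\geq0$.

By lemmas \ref{l:restrict}(a) and \ref{l:serre}, $h^1(v,w^j)=0$ for $j\gg0$. Suppose that $j\geq0$ and $h^1(v,w^{j+1})=0$. Since $\cO(D)=\omega_X^{-1}$, proposition \ref{p:multiples} gives
\begin{equation}\label{eq:homog}
h^i(mv,mw^j)=m^2h^i(v,w^j)\quad\text{for all } m\geq1 .
\end{equation}
If $j\geq j_0$, then for $i=1$ the left side vanishes for some $m$, by proposition \ref{p:stable}. So $h^1(v,w^j)=0$. Descending induction gives $h^1(v,w^{j_0})=0$.

If $j_0=0$ we are done. Otherwise \eqref{eq:homog} holds for $j=j_0-1$, where the Euler characteristic is negative. Proposition \ref{p:stable} then gives $h^0(v,w^{j_0-1})=0$. Since $W\subset W((j_0-1)D)$, we get $h^0(v,w)=0$.

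\emph{Step 2: if $u=[s,d](k)$ is integral with $s>0$ and $k\geq-n'$, then $h^0(u,w)=\max\{0,\chi(u\ox w)\}$.} For $k=-n'$ this is lemma \ref{l:easy}(b), because $u_1=u$ and $\chi(u\ox w_2)=0$. Let $k>-n'$, and let $y$ now refer to the pair $(u,w)$. If $y\leq0$ we use lemma \ref{l:restrict}(b). If $y>0$ then \eqref{eq:star} holds: we have $u_2=0$, and $\chi(u\ox w_2)\geq0$ by \eqref{eq:RR} because $u$ has discriminant zero. So step 1 applies.

\emph{Step 3.} It remains to treat the case where \eqref{eq:star} fails. By symmetry assume $\chi(v_2\ox w)<0$. Then $\rho<1$, and by proposition \ref{p:structure} the bundles $V_1,V_2$ are general in $\cP(v_1),\cP(v_2)$. Step 2 gives
\[
h^0(v,w)\leq h^0(v_1,w)+h^0(v_2,w)=\max\{0,\chi(v_1\ox w)\}\leq e(v,w).\qedhere
\]
\end{proof}

\begin{example}\label{ex:product}
Let $X=C\times\P^1$, with $C$ of any genus $g\geq1$. Let $V$ be the ideal sheaf of a point $p$, twisted by a general element of $\Pic^0(C)$. Let $W=F\boxtimes\cO(k)$, where $k\geq1$ and $F$ is general of rank two with $\chi(F)=1$. Then $e(v,w)=\chi(v\ox w)=k-1$.

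The bundle $V^{**}\ox W$ has $k+1$ sections, and all of them come from a single section of a bundle on $C$. So $p$ imposes one condition instead of two, and $h^0(v,w)=k$. Thus the theorem fails on $X$. For $g=1$, proposition \ref{p:stable} still applies and gives $h^1(mv,mw)=0$ for some $m$, whereas $h^1(v,w)=1$. So vanishing for multiples does not by itself imply vanishing.
\end{example}

\section{Elliptic Tails}\label{s:degen}

Invariants $(r,\alpha,\beta,\Delta)$ define a class on every even ruled surface, and whether the class is integral does not depend on the surface or its genus. We use this to compare different genera.

\begin{prop}\label{p:degen}
Let $g\geq2$, and let $v,w$ be integral and admissible with $N\geq1$. Then $h^0(v,w)=e(v,w)$ for all $(C,\cE)$ in a dense open subset of $\cR_g$.
\end{prop}

\begin{proof}
Since $\Ext^2(V,V)=\Ext^2(W,W)=0$, the sheaves $V,W$ follow any deformation of the surface. So the condition $h^0(v,w)\leq e(v,w)$ is open in $\cR_g$. By lemma \ref{l:easy}(c) and the irreducibility of $\cR_g$, it is enough to show that it holds somewhere.

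Let $C_0$ be the nodal curve obtained by attaching elliptic curves $C_2,\dots,C_g$ to an elliptic curve $C_1$ at distinct points. Let $\cE_0$ be a bundle on $C_0$ that is trivial on the tails and equals $\cO\oplus\eta$ on $C_1$, with $\eta$ of degree zero and not torsion. Then
\[
X_0=\P(\cE_0)=X_1\cup\dots\cup X_g,
\]
where $X_i=C_i\times\P^1$ meets $X_1$ along a fiber $f_i$ for $i\geq2$.

On $X_1$ take general sheaves $V^1,W^1$ with the invariants of $v,w$. They are locally free near each $f_i$ and balanced on it. For $i\geq2$ take
\[
V^i=\bigoplus_{a=1}^{\rho r}\lambda_a\boxtimes\cO(n)\ \oplus\bigoplus_{a=\rho r+1}^{r}\lambda_a\boxtimes\cO(n-1)
\]
with general $\lambda_a\in\Pic^0(C_i)$. Define $W^i$ in the same way, with independent general line bundles. Gluing along the $f_i$ gives sheaves $V_0,W_0$ on $X_0$.

By the K\"unneth formula, $V^i\ox W^i$ is acyclic for $i\geq2$. Hence
\[
H^0(X_0,V_0\ox W_0)=H^0\big(X_1,(V^1\ox W^1)(-f_2-\dots-f_g)\big).
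\]
The twist lowers $\beta$ by $g-1$. So the pair on the right has the same numbers $r,r',\rho,\rho',x,y,\Delta,\Delta'$ in genus one as $(v,w)$ has in genus $g$. By \eqref{eq:RR} and proposition \ref{p:genusone}, this space has dimension $e(v,w)$.

Now smooth $C_0$ over $\C[[t]]$ and extend $\cE_0$, which is unobstructed. If $r\geq2$ then $V_0$ is locally free. The sheaf $R^1\pi_*\End V_0$ has finite support, since $V_0$ is balanced on the general fiber of each component. So $H^2(X_0,\End V_0)=0$, and $V_0$ extends formally. By Grothendieck's existence theorem it extends over $\C[[t]]$. If $r=1$ then $V_0$ is a line bundle tensored with the ideal of distinct smooth points of $X_0$. The line bundle extends for the same reason, and the points extend to sections. The same applies to $W_0$.

The tails contribute nothing to $c_1\cdot\xi$ or to $\ch_2$. So on the geometric generic fiber, which is an even ruled surface of genus $g$, we obtain members of $\cP(v)$ and $\cP(w)$ without a common singular point. By semicontinuity their tensor product has at most $e(v,w)$ sections. Thus our open subset of $\cR_g$ is nonempty.
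\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a very general even ruled surface of genus $g\geq1$. Let $v,w$ be integral admissible classes and let $V\in\cP(v)$, $W\in\cP(w)$ be general. Then
\[
h^0(V\ox W)=\begin{cases}
\max\{0,\ \chi(v\ox w),\ \chi(v_1\ox w),\ \chi(v\ox w_1)\} & \text{if } n+n'\geq1,\\
\max\{0,\ \chi(v_1\ox w_1)\} & \text{if } n+n'=0,\\
0& \text{if } n+n'<0.
\end{cases}
\]
\end{thm}

\begin{proof}
The last two cases are lemma \ref{l:easy}. In genus one a very general even ruled surface is $\P(\cO\oplus\eta)$ with $\eta$ not torsion, and the first case is proposition \ref{p:genusone}. For $g\geq2$ we intersect the dense open sets of proposition \ref{p:degen} over the countably many pairs $(v,w)$.
\end{proof}

The duals $V^*,W^*$ are again general, and their classes are admissible. In rank one they are general line bundles. So the theorem also computes $h^2(V\ox W)=h^0(V^*\ox W^*\ox\omega_X)$, and with it all the cohomology.

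\begin{cor}\label{c:consequences}
Let $X,v,w,V,W$ be as in theorem \ref{thm:main}.
\begin{itemize}
\item[(a)] Suppose $N\geq1$. Then $V\ox W$ has two nonzero cohomology groups if and only if
\[
\chi(v_1\ox w)>0>\chi(v_2\ox w)\qquad\text{or}\qquad\chi(v\ox w_1)>0>\chi(v\ox w_2).
\]
This never happens when both fiber slopes are integers.
\item[(b)] Suppose $N\geq1$ and $\chi(v\ox w)=0$. Then $V\ox W$ is acyclic if and only if \eqref{eq:star} holds.
\item[(c)] If $r\geq2$ then $V$ has at most one nonzero cohomology group.
\end{itemize}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from the theorem, since $v=v_1+v_2$ and $w=w_1+w_2$. For the last claim in (a), recall that $\chi(v_2\ox w)\geq0$ when $\rho=1$.

For (c) apply the theorem with $w=[\cO]$. A general twist by $\Pic^0(C)$ can be absorbed into $V$. By Serre duality we may assume $\alpha\geq-1$, and then $H^2(V)=0$. If $n<0$ then $h^0(V)=0$. If $n=0$ then $\chi(v_2)=0$, so $h^0(V)=\max\{0,\chi(v)\}$. If $n\geq1$, then by \eqref{eq:RR} we have $\chi(v_2)\geq0$ when $y\geq0$, and $\chi(v_1)<0$ when $y<0$. Also $w_2=0$. So (a) applies.
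\end{proof}

Part (b) says exactly which orthogonal pairs with $N\geq1$ have a nonzero theta function, in the given ranks. Part (c) is the analogue of the theorem of G\"ottsche and Hirschowitz.

We close with the cases of problem \ref{prob} on irrational ruled surfaces that this paper does not settle. On a special even surface the lower bound of lemma \ref{l:easy} still holds, but example \ref{ex:product} shows that it can be strict. On an odd surface one would like to use the same degeneration. The general odd surface of genus one, however, is the symmetric square of the curve, and it carries a pencil in $|-2K_X|$. There are then curves disjoint from every numerically anticanonical curve, and the proof of lemma \ref{l:serre} breaks down. We have not determined the correction these curves require, nor whether it disappears for $g\geq2$.

\end{document}
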